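\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\w}{\omega}
\newcommand{\s}{\sigma}
\newcommand{\leb}{\lambda}
\newcommand{\HCM}{\mathrm{High}(\mathrm{CR},\mathrm{MLR})}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pr}[1]{\mathsf{#1}}
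\newcommand{\RCA}{\mathsf{RCA}_0}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Covering once and covering twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Greenberg, Miller and Nies introduced three covering properties of oracles and showed that the strongest of them does not imply PA-completeness. We show that it does not even imply $\HCM$, and that it is strictly stronger than the continuous covering property. These distinctions disappear under iteration: two successive uses of the weakest property, discrete covering, already yield an oracle in $\HCM$. As a result, over $\RCA$, discrete covering is equivalent to strong weak weak K\H{o}nig's lemma, to its weak variant, and to the existence of perfect subtrees of positive measure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

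A set has \emph{PA degree} if it computes a member of each nonempty $\Pi^0_1$ subclass of Cantor space. Such an oracle can enlarge a small c.e.\ object to one that is still small and that it can decide. Greenberg, Miller and Nies~\cite{GMN} isolated several abilities of this kind, called covering properties, and proved that they fall short of PA-completeness.

We consider two questions. Are the covering properties really different from one another? If so, do the differences persist when a property may be used more than once, as in reverse mathematics? We will see that the first answer is yes and the second is no.

\subsection*{Covering properties}

The \emph{weight} of a sequence $\bar A=\seq{A_n}$ of subsets of $\w$ is $\wt(\bar A)=\sum_n2^{-n}|A_n|$. A sequence $\bar B$ \emph{covers} $\bar A$ if $B_n\supseteq A_n$ for every $n$.

\begin{defn}
An oracle $D\ge_T X$ has the \emph{discrete covering property over $X$} if each uniformly $X$-c.e.\ sequence of finite weight has a uniformly $D$-computable cover of finite weight. We omit $X$ when it is empty.
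\end{defn}

The other properties concern binary trees. A nonempty tree is \emph{pruned} if it has no dead ends, \emph{perfect} if each node has two incomparable extensions, and \emph{everywhere positive} if the paths through each node form a set of positive measure.

\begin{defn}
An oracle $D$ has the \emph{continuous covering property} if each computable tree of positive measure has a $D$-computable pruned subtree of positive measure. If the subtree can always be taken perfect, then $D$ has the \emph{perfect covering property}. If it can always be taken everywhere positive, then $D$ has the \emph{strong continuous covering property}.
\end{defn}

The perfect version is the oracle form of a principle studied by Chong, Li, Wang and Yang~\cite{CLWY} and by Barmpalias and Wang~\cite{BW}. The other three definitions are from~\cite{GMN}. Above all of them lies the class $\HCM$ of Franklin, Stephan and Yu~\cite{FSY}: an oracle $D$ belongs to it if every sequence that is computably random relative to $D$ is Martin-L\"of random. Each PA degree is in this class~\cite{FSY}. Its members have the strong continuous covering property, and continuous covering implies discrete covering \cite[Propositions 5.4 and 5.1]{GMN}.

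The main theorem of~\cite{GMN} gives an oracle with the strong continuous covering property that is not PA-complete. Barmpalias and Wang~\cite{BW} independently obtained this for the perfect covering property. Liu~\cite{Liu} then proved that $\HCM$ does not imply PA-completeness, and that an oracle with the discrete covering property need not compute a Martin-L\"of random. In particular, discrete covering is weaker than continuous covering. This left the middle of the hierarchy undecided. We separate all of it. A \emph{tree of randoms} is one whose paths are all Martin-L\"of random.

\begin{thm}\label{thm:once}
\leavevmode
\begin{enumerate}
\item Some oracle with the strong continuous covering property is not in the class $\HCM$.
\item Some oracle with the perfect covering property computes no everywhere positive tree of randoms.
\item Some oracle with the continuous covering property computes no perfect tree of randoms.
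\end{enumerate}
\end{thm}

Part (1) strengthens the main theorem of~\cite{GMN}. Together with Liu's results, it decides every implication marked as open in \cite[Figure 1]{GMN}.

\subsection*{Covering twice}

One would expect these separations to lift to $\w$-models. They do not, because a second discrete cover already overtakes all the properties that we have just separated.

\begin{defn}
An oracle $D$ has the \emph{double covering property} if it has the discrete covering property over some $A\le_T D$ which itself has the discrete covering property.
\end{defn}

By \cite[Proposition 4.1]{GMN} and its relativization, this says that $D$ computes a $K$-compression function $F$ together with a $K^F$-compression function.

\begin{thm}\label{thm:twice}
Every oracle with the double covering property is in $\HCM$. The converse is false.
\end{thm}

Thus two discrete covers compute a Martin-L\"of random, although by Liu's theorem one may not. Each PA degree bounds a Scott set, and so has the double covering property. The property is strictly weaker than PA-completeness, by two applications of \cite[Theorem 6.4]{GMN}: if $X$ is not PA-complete, then some $D$ has the strong continuous covering property relative to $X$ while $X\oplus D$ is not PA-complete. Figure~\ref{fig} shows the resulting picture.

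\begin{figure}[ht]
\begin{tikzpicture}[y=1.05cm]
\node (a) at (0,6) {PA};
\node (b) at (0,5) {double covering};
\node (c) at (0,4) {$\HCM$};
\node (d) at (0,3) {strong continuous covering};
\node (e) at (0,2) {perfect covering};
\node (f) at (0,1) {continuous covering};
\node (g) at (0,0) {discrete covering};
\draw[->] (a) -- node[right] {\tiny\cite{GMN}} (b);
\draw[->] (b) -- node[right] {\tiny Thm.~\ref{thm:twice}} (c);
\draw[->] (c) -- node[right] {\tiny Thm.~\ref{thm:once}(1)} (d);
\draw[->] (d) -- node[right] {\tiny Thm.~\ref{thm:once}(2)} (e);
\draw[->] (e) -- node[right] {\tiny Thm.~\ref{thm:once}(3)} (f);
\draw[->] (f) -- node[right] {\tiny\cite{Liu}} (g);
\end{tikzpicture}
\caption{No implication reverses. The label on an arrow gives the reason.}\label{fig}
\end{figure}

\subsection*{Reverse mathematics}

The continuous, perfect and strong continuous covering properties correspond to principles called $\pr{WSWWKL}$, $\pr{P}^+$ and $\pr{SWWKL}$. All three lie strictly between $\pr{WWKL}$ and $\pr{WKL}$ \cite{GMN,BW}, and it is asked in \cite[Section 6]{GMN} whether $\pr{WSWWKL}$ implies $\pr{SWWKL}$. Let $\pr{DCP}$ be the principle corresponding to discrete covering.

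\begin{thm}\label{thm:RM}
Over $\RCA$, the principles $\pr{DCP}$, $\pr{WSWWKL}$, $\pr{P}^+$ and $\pr{SWWKL}$ are equivalent.
\end{thm}

So the answer is yes, although Theorem~\ref{thm:once} shows that one application of $\pr{WSWWKL}$ is not enough. The requirement of positive measure in $\pr P^+$ matters: Barmpalias and Wang~\cite{BW} showed that merely asking for a perfect subtree gives a weaker principle.

\subsection*{Where the methods come from}

The case distinction in Lemma~\ref{lem:trace} is that of \cite[Proposition 4.3]{GMN}. The forcing in Section~\ref{sec:once} takes its promises about measure, and its preparatory step, from the proof of \cite[Theorem 5.5]{GMN}; like Barmpalias and Wang~\cite{BW}, we allow noncomputable trees of positive measure. Two ideas come from Liu~\cite{Liu}: measuring a bounded martingale by its variance, and applying concentration of measure to a partition problem, as we do in Lemma~\ref{lem:ultra}. Liu also uses a bounded budget to find a step at which avoidance is cheap. Our versions of that argument use iterated limits, in the style of the Szlenk index~\cite{Sz}.

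\subsection*{Notation}

We write $\leb$ for the uniform measure, and $\leb(A|\s)=2^{|\s|}\leb(A\cap[\s])$. Inside $\leb(\cdot)$, a tree stands for its set of paths. For closed $A$, the tree $\supp A=\{\s:\leb(A|\s)>0\}$ is empty or everywhere positive, and its paths form a subset of $A$ of the same measure. We let $J(e)=\varphi_e(e)$.

Let $\seq{U_c}$ be the standard universal Martin-L\"of test. It has $\leb(U_c)\le2^{-c}$, and each $U_c$ contains some level of any given Martin-L\"of test. Put $P_c=2^\w\setminus U_c$.

Martingales are nonnegative unless called \emph{signed}. A \emph{covering martingale} for a tree $T$ is a rational-valued martingale $N$ such that $N(\seq{})<1$ and $N(\s)\ge1$ for all $\s\notin T$. For any rational-valued martingale $N$ with $N(\seq{})<1$, let $S_N$ be the tree of strings all of whose initial segments have value below $1$. Kolmogorov's inequality gives
\begin{equation}\label{eq:ville}
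\leb(S_N|\s)\ge1-N(\s)>0\qquad(\s\in S_N).
\end{equation}
The following facts are known; see \cite{BM} and \cite[Proposition 5.4]{GMN}.

\begin{lem}\label{lem:high}
\leavevmode
\begin{enumerate}
\item If $D$ computes a covering martingale for a tree $T$ with $[T]=P_2$, then $D\in\HCM$.
\item If $D\in\HCM$, then $D$ computes an everywhere positive tree $S$ of randoms, and a function assigning to each $\s\in S$ a positive rational lower bound for $\leb(S\cap[\s])$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Bet according to the covering martingale $N$. Whenever it reaches $1$, begin again on the remaining bits, with $N$ rescaled to the current capital. All tails of a nonrandom sequence leave $T$, so along such a sequence infinitely many rounds are completed. Each multiplies the capital by at least $1/N(\seq{})>1$.

(2) By a result of Kastermans, Lempp and Miller \cite[Proposition 20]{BM}, one $D$-computable martingale $N$ succeeds on all sequences that are not Martin-L\"of random. As usual we may take $N$ rational-valued, with $N(\seq{})<1$. Use $S_N$ and \eqref{eq:ville}.
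\end{proof}

\section{Traces and labels}\label{sec:labels}

In this section we extract what we need from the double covering property. Suppose that the paths through a tree answer certain questions, at unpredictable times. A first cover restricts each question to a bounded list of answers. A path can then announce in advance the position that its answer will have on the list. A second cover makes the number of such announcements very small.

\begin{defn}
A \emph{quiz} consists of the following finite objects, given computably by canonical indices.
\begin{itemize}
\item Nonempty sets $Q_n$ of \emph{candidates of height $n$}, with restriction maps $c\mapsto c\uh m$ that make $Q=\bigcup_nQ_n$ a tree (possibly with several roots). The height of $c$ is written $|c|$.
\item Sets $I_0\subseteq I_1\subseteq\cdots\subseteq\w$ of \emph{questions}.
\item For each $c\in Q_n$, a partial function $a_c\colon I_n\to\w$, the \emph{answers} of $c$.
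\end{itemize}
We require:
\begin{itemize}
\item[(Q1)] $a_{c\uh m}\subseteq a_c$;
\item[(Q2)] if $c$ and $c'$ give the same answer to $q$, and $|c|\le|c'|$, then $c'\uh|c|$ also answers $q$.
\end{itemize}
Two candidates \emph{respond alike} to $q$ if they give it the same answer or neither answers it.
\end{defn}

\begin{lem}\label{lem:trace}
Let $Q$ be an $X$-computable quiz, and let $D$ have the discrete covering property over $X$. There are a $D$-computable infinite subtree $Q'\subseteq Q$ and $w\in\w$ such that, for each $q$, the members of $Q'$ give at most $w2^q$ different answers to $q$.
\end{lem}

\begin{proof}
When $k$ enters $X'$, say at stage $s$, choose $c\in Q_s$. For each $q$ answered by $c$, enumerate $\seq{k,q,a_c(q)}$ into $A_{k+q}$. The weight of $\bar A$ is at most $\sum_{k,q}2^{-k-q}=4$. Let $\bar B$ be a $D$-computable cover of finite weight, and put
\[
Q^k=\{c\in Q:\seq{k,q,a_c(q)}\in B_{k+q}\text{ for each $q$ answered by $c$}\}.
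\]
These are uniformly $D$-computable subtrees, and the members of $Q^k$ give at most $2^{k+q}\wt(\bar B)$ answers to $q$. So we are done if some $Q^k$ is infinite.

Otherwise, $D$ can find for each $k$ a height $s$ at which $Q^k$ is empty. Then $k$ does not enter $X'$ at stage $s$ or later. Hence $D\ge_TX'$, and $D$ computes a path through $Q$. This path serves as $Q'$.
\end{proof}

\begin{lem}\label{lem:labels}
Let $Q$ be a computable quiz, and let $D$ have the double covering property. Then $D$ computes, by canonical indices for its levels, an infinite tree $Q^*$ with at most $4^n$ nodes of height $n$, of the following form. A node of height $n$ is a candidate in $Q_n$ together with a \emph{label} for each question in $I_n$. Restriction restricts the candidate and keeps the labels of the remaining questions. Moreover:
\begin{itemize}
\item[(L1)] two nodes of the same height with the same label for $q$ respond alike to $q$;
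\item[(L2)] two nodes that both answer $q$ give the same answer if and only if they have the same label for $q$.
\end{itemize}
\end{lem}

\begin{proof}
Let $A\le_TD$ witness the double covering property. Lemma~\ref{lem:trace} gives $Q'\le_TA$ and $w$. List the answers to $q$ given by members of $Q'$, without repetition, in order of the height at which they first appear; break ties by size and number the entries from $0$. Let $L^n_q$ be the part of the list that has appeared by height $n$.

A \emph{labelled candidate} of height $n$ is a pair $(c,\ell)$, with $c\in Q'\cap Q_n$ and $\ell\colon I_n\to\w$, such that for every $q\in I_n$:
\begin{itemize}
\item $\ell(q)\le w2^q$;
\item $a_c(q)$ is entry number $\ell(q)$ of $L^n_q$ if there is such an entry, and is undefined if there is not.
\end{itemize}
Every $c\in Q'$ can be labelled, using $w2^q$ for the unanswered questions. By (Q1) and (Q2), if $c$ answers $q$, then $c\uh m$ does so exactly when this answer is on $L_q^m$. It follows that restrictions of labelled candidates are labelled candidates. Properties (L1) and (L2) are immediate.

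The labelled candidates form an $A$-computable quiz, in which the answer to question $j$ is the restriction to height $j$. By Lemma~\ref{lem:trace} over $A$, there is a $D$-computable infinite subtree with at most $w'2^j$ nodes of each height $j$. Choose $j_0$ with $2^{j_0}\ge w'$, and a node of height $j_0$ with infinitely many extensions in this subtree. The nodes of the subtree comparable with it form $Q^*$.
\end{proof}

\section{Two covers compute a covering martingale}\label{sec:twice}

By Lemma~\ref{lem:high}(1), the following gives the first half of Theorem~\ref{thm:twice}.

\begin{thm}\label{thm:martingale}
If $D$ has the double covering property, then $D$ computes a covering martingale for each computable tree $T$ of positive measure.
\end{thm}

The idea is to imitate the leftmost surviving candidate for such a martingale, and to switch when it is refuted. Switching introduces errors. We divide the life of each candidate into blocks in which its variance grows very little, and require it to supply, for each block, a further martingale that succeeds where the first one fluctuates in that block. These further martingales are treated in the same way, and so on. We cannot afford to follow all of them. The labels, however, tell us beforehand the few blocks in which errors can arise.

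\begin{proof}[Proof of Theorem~\ref{thm:martingale}]
We may assume that $\leb(T)\ge31/32$. Indeed, this holds for the part of $T$ above some string $\s_0$. A covering martingale for that part extends to one for $T$: give it value $1$ on the strings incomparable with $\s_0$, and take averages below $\s_0$.

\medskip\noindent\emph{Parameters.}
We define finite sets $\Lambda_j$ of \emph{indices}, and numbers $\theta_j$ and $b_j$. Start with $\Lambda_0=\{*\}$ and $\theta_0=1/16$. Let $\theta_{j+1}$ be the largest power of $1/2$ with
\begin{equation}\label{eq:theta}
|\Lambda_j|\cdot64^{j+1}\,\theta_{j+1}\le\theta_j/2,
\end{equation}
and put
\[
b_j=2^{j+2}\theta_{j+1}^{-3},\qquad
\Lambda_{j+1}=\Lambda_j\cup\{(\alpha,j,k):\alpha\in\Lambda_j,\ 0\le k\le b_j\}.
\]
The \emph{rank} $\rk\alpha$ is the least $j$ with $\alpha\in\Lambda_j$. The grids $G_j=\{k/b_j:0\le k\le b_j\}$ increase with $j$, since the $b_j$ are increasing powers of $2$.

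For $j\le n$, a \emph{$j$-bet of height $n$} is a signed martingale $M\colon2^{\le n}\to[-\theta_j,1]$ that vanishes on $2^{\le j}$ and has $M(\s)\in2^{-|\s|-1}\theta_j\mathbb Z$ for all $\s$. There are finitely many of these. We say that $M$ \emph{catches} a set $W$ of strings if $M\ge3/4$ on $W$.

\begin{lem}\label{lem:catch}
Let $j\le n$. If $W\subseteq2^{\le n}$ and $\leb([W])\le2^{-j-1}\theta_j$, then some $j$-bet of height $n$ catches $W$.
\end{lem}

\begin{proof}
Let $f(\s)=\leb([W]|\s)$. We have $f\le\theta_j/2$ on $2^{\le j}$, so all strings in $W$ are longer than $j$. Consider the signed martingale that is $0$ on $2^{\le j}$ and is $\frac78(f(\s)-f(\s\uh j))$ on longer strings. Its values lie in $[-\theta_j/2,7/8]$, and are at least $7/8-\theta_j/2$ on $W$. Round its increment at each nonempty $\s$ toward zero, to a multiple of $2^{-|\s|-1}\theta_j$. This preserves the martingale condition and changes no value by more than $\theta_j/2$.
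\end{proof}

The \emph{energy} of a bet $M$ at level $m$ is $E(M,m)=2^{-m}\sum_{|\s|=m}M(\s)^2$. It starts at $0$, is nondecreasing in $m$, and is at most $1$. The \emph{$t$-checkpoint} of $M$ is its restriction to $2^{\le m}$ for the least $m$ with $E(M,m)\ge t$, if there is one.

The \emph{$(j,k)$-block} of $M$ is the set of levels $m$ with $k/b_j\le E(M,m)<(k+1)/b_j$. If nonempty, it is an interval $[m_0,m_1]$, where $m_0$ is the height of the $k/b_j$-checkpoint. In this case let
\[
W_{j,k}(M)=\{\s:m_0\le|\s|\le m_1\text{ and }|M(\s)-M(\s\uh m_0)|>\theta_{j+1}\};
\]
otherwise let $W_{j,k}(M)=\emptyset$. Martingale increments are orthogonal, so the mean of $(M(\s)-M(\s\uh m_0))^2$ over the strings of length $m_1$ is $E(M,m_1)-E(M,m_0)<1/b_j$. By Kolmogorov's maximal inequality,
\begin{equation}\label{eq:W}
\leb([W_{j,k}(M)])\le\frac1{b_j\theta_{j+1}^2}=2^{-j-2}\theta_{j+1}.
\end{equation}
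In particular, $W_{n,k}(M)$ is empty when $M$ has height $n$.

\medskip\noindent\emph{The quiz.}
A candidate $c$ of height $n$ is a family $\seq{M^c_\alpha:\alpha\in\Lambda_n}$, where $M^c_\alpha$ is a $(\rk\alpha)$-bet of height $n$, such that:
\begin{itemize}
\item $M^c_*$ catches $2^{\le n}\setminus T$;
\item $M^c_{(\alpha,j,k)}$ catches $W_{j,k}(M^c_\alpha)$, for each $(\alpha,j,k)\in\Lambda_n$.
\end{itemize}
Candidates of each height exist: choose the bets in order of rank, using Lemma~\ref{lem:catch} and \eqref{eq:W}. To restrict to height $m$, keep the indices in $\Lambda_m$ and the strings in $2^{\le m}$. Let $I_n=\Lambda_n\times G_n$, and let the answer of $c$ to $(\alpha,t)$ be the $t$-checkpoint of $M^c_\alpha$. A checkpoint determines its own height, so (Q1) and (Q2) hold. Fix $Q^*\le_TD$ as in Lemma~\ref{lem:labels}. From now on, ``node'' means node of $Q^*$.

\medskip\noindent\emph{The martingale.}
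An index $(\alpha,j,k)$ is \emph{contested} if there are two nodes of height $j+1$ whose labels for $(\alpha,t)$ differ for some $t\in G_{j+1}$, the least such $t$ lying in $[k/b_j,(k+1)/b_j)$. We also count $*$ as contested. Given $\alpha$ and $j$, each pair of nodes accounts for at most one $k$.

A \emph{player} is a pair $(\alpha,\tau)$, where $\alpha$ is contested and $\tau$ is a node of height $\rk\alpha$. There is one player of rank $0$, and there are at most $|\Lambda_j|\cdot16^{j+1}\cdot4^{j+1}$ of rank $j+1$. By \eqref{eq:theta},
\begin{equation}\label{eq:stake}
\sum_{\text{players }(\alpha,\tau)}\theta_{\rk\alpha}\le\theta_0+\sum_j\theta_j/2\le1/8.
\end{equation}

Order the nodes of each height lexicographically, and let $\tau[m]$ be the leftmost extension of $\tau$ of height $m$, if there is one. For any index $\alpha$ and any node $\tau$ of height $j\ge\rk\alpha$, define a signed martingale $F_{\alpha,\tau}$ on $2^{<\w}$. It agrees with $M^\tau_\alpha$ on $2^{\le j}$. Its increment at a string of length $m>j$ is that of $M_\alpha^{\tau[m]}$, or $0$ if $\tau[m]$ does not exist.

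For a player $(\alpha,\tau)$ of rank $j$, let $\widehat F_{\alpha,\tau}$ be $F_{\alpha,\tau}$ stopped at the first string $\xi$ such that
\[
F_{\alpha,\tau}(\xi)\ge1/2\qquad\text{or}\qquad\min\{F_{\alpha,\tau}(\xi0),F_{\alpha,\tau}(\xi1)\}<-2\theta_j.
\]
Then $\widehat F_{\alpha,\tau}\ge-2\theta_j$, and $\widehat F_{\alpha,\tau}$ vanishes on $2^{\le j}$. Put
\[
N=\frac12+2\sum_{\text{players }(\alpha,\tau)}\widehat F_{\alpha,\tau}.
\]
At each string this is a finite sum, so $N$ is rational-valued and $D$-computable. We have $N(\seq{})=1/2$. By \eqref{eq:stake}, $N\ge0$, and $N(\s)\ge1$ whenever some player has $\widehat F_{\alpha,\tau}(\s)\ge1/2$.

\medskip\noindent\emph{Verification.}
Fix $\s\notin T$. Let $n=|\s|$, and write $\s_m$ for $\s\uh m$. An index $\alpha$ is \emph{triggered} if $M^c_\alpha(\s_m)\ge3/4$ for some node $c$ of some height $m$ with $\rk\alpha\le m\le n$. Any node of height $n$ triggers $*$. So we can fix an index $\alpha$ of largest rank among those that are both contested and triggered. We drop the subscript $\alpha$ from $M^c_\alpha$ and $F_{\alpha,\tau}$.

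\begin{lem}\label{lem:close}
Let $\rk\alpha\le j\le m\le n$. If $c$ and $c'$ are nodes of height $m$ with $c\uh j=c'\uh j$, then $|M^c(\s_m)-M^{c'}(\s_m)|\le2\theta_{j+1}$.
\end{lem}

\begin{proof}
Let $i\le m$ be largest such that $c$ and $c'$ respond alike to $(\alpha,t)$ for all $t\in G_i$. By (L1), $i\ge j$. For some $k$, the level $m$ lies in the $(i,k)$-block of both $M^c$ and $M^{c'}$, and the two bets have the same $k/b_i$-checkpoint, say of height $m_0$. If $\s_m$ is in neither $W_{i,k}(M^c)$ nor $W_{i,k}(M^{c'})$, then both values are within $\theta_{i+1}\le\theta_{j+1}$ of the common value at $\s_{m_0}$, and we are done.

Suppose instead that $\s_m$ is in one of these sets. Then $i<m$, so $\beta=(\alpha,i,k)$ belongs to $\Lambda_m$, and it is triggered by $c$ or $c'$. By the choice of $i$, there is $t\in G_{i+1}$ such that $c$ and $c'$ do not respond alike to $(\alpha,t)$. One of them answers it, so $t<(k+1)/b_i$. By (L1), their labels for it differ. For $t'\in G_{i+1}$ with $t'\le k/b_i$, on the other hand, both answer $(\alpha,t')$, and the answer is determined by the common checkpoint. By (L2), these labels agree. Hence $c\uh(i+1)$ and $c'\uh(i+1)$ show that $\beta$ is contested. But $\rk\beta=i+1>\rk\alpha$, a contradiction.
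\end{proof}

\begin{lem}\label{lem:track}
Let $\rk\alpha\le j\le m\le n$. If $c$ is a node of height $m$ and $\tau=c\uh j$, then $|F_\tau(\s_m)-M^c(\s_m)|\le\theta_j$.
\end{lem}

\begin{proof}
We use downward induction on $j$. If $m=j$ the difference is $0$, so assume that $m>j$. As $l$ increases, the child of $\tau$ that lies below $\tau[l]$ can only move to the right. So $(j,m]$ splits into at most $4^{j+1}$ intervals $(l_0,l_1]$, on each of which this child is a fixed node $\tau'$. On such an interval $\tau[l]=\tau'[l]$, and so $F_\tau$ and $F_{\tau'}$ have the same increments.

For $l\in\{l_0,l_1\}$ we claim that $|F_{\tau'}(\s_l)-M^c(\s_l)|\le3\theta_{j+1}$. If $l=j$, both terms equal $M^\tau(\s_j)$. Otherwise $c'=\tau'[l]$ exists. By induction, $F_{\tau'}(\s_l)$ is within $\theta_{j+1}$ of $M^{c'}(\s_l)$. By Lemma~\ref{lem:close}, applied to $c'$ and $c\uh l$, the latter is within $2\theta_{j+1}$ of $M^c(\s_l)$.

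Thus $F_\tau-M^c$, which is $0$ at $\s_j$, changes by at most $6\theta_{j+1}$ across each interval. Finally, $6\cdot4^{j+1}\theta_{j+1}\le\theta_j$ by \eqref{eq:theta}.
\end{proof}

Let $c$, of height $m$, trigger $\alpha$. Put $j=\rk\alpha$ and $\tau=c\uh j$, so that $(\alpha,\tau)$ is a player. By Lemma~\ref{lem:track}, $F_\tau(\s_m)\ge3/4-\theta_j\ge1/2$. It remains to see that the player is not stopped earlier for the wrong reason. This cannot happen below length $j$. Let $j\le l<m$ and $c'=\tau[l+1]$. For $i\in\{0,1\}$, Lemma~\ref{lem:track} applied to $c'\uh l$ gives
\[
F_\tau(\s_li)=M^{c'}(\s_li)+\bigl(F_\tau(\s_l)-M^{c'}(\s_l)\bigr)\ge-2\theta_j.
\]
Therefore $\widehat F_{\alpha,\tau}(\s)\ge1/2$, and $N(\s)\ge1$.
\end{proof}

\section{A highness oracle that does not cover twice}\label{sec:converse}

We now prove the second half of Theorem~\ref{thm:twice}. The argument also introduces, in a simpler setting, the iterated limits used in the next section.

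Let $k_j=4^j+1$ and $n_j=5k_j^5$. Using a computable bijection, regard $J(j)$, when defined, as an increasing sequence of $n_j$ natural numbers. A \emph{narrow trace} is a sequence $\seq{H_j}$ of sets of finite sequences such that:
\begin{itemize}
\item $H_j$ does not contain $k_j$ pairwise incomparable sequences;
\item if $J(j)$ is defined, then all its nonempty initial segments are in $H_j$.
\end{itemize}

\begin{lem}\label{lem:narrow}
Every oracle with the double covering property computes a narrow trace.
\end{lem}

\begin{proof}
A candidate of height $n$ is a family $\seq{c_j:j\le n}$ of subsets of $[0,n)$ such that, if $J(j)$ converges by stage $n$, then $c_j$ is the set of its entries below $n$. The questions in $I_n$ are the pairs $(j,i)$ with $j\le n$ and $1\le i\le n_j$. The answer to $(j,i)$ lists the first $i$ elements of $c_j$, if there are that many. With the obvious restriction maps, this is a quiz.

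Take $Q^*$ from Lemma~\ref{lem:labels}, and let $H_j$ consist of all answers to questions $(j,i)$ given by its nodes. To decide whether $\bar x\in H_j$, it is enough to inspect the nodes of height $\max\{j,1+\max\bar x\}$. By (L2), the members of $H_j$ supplied by the extensions of a single node of height $j$ form a chain. So $H_j$ is a union of at most $4^j$ chains. If $J(j)$ is defined, then any sufficiently high node supplies all its nonempty initial segments.
\end{proof}

\begin{prop}
Some oracle in $\HCM$ computes no narrow trace.
\end{prop}

\begin{proof}
A \emph{stem} is a rational-valued martingale $s$ on some $2^{\le m}$. It \emph{lies above} a function $h\in L^2(2^\w)$ if $s(\s)>2^m\int_{[\s]}h$ for all $\s$ of length $m$. We force with pairs $(s,g)$ such that $g\in L^2(2^\w)$ is nonnegative and $s$ lies above $g$. To extend a condition, lengthen $s$ and increase $g$. A stem lying above $g$ can always be lengthened so that it still does, so the union of the stems in a generic filter is a martingale $N$.

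Start with initial capital $1/2$ and with $g$ the indicator function of $U_2$. Then $N(\s)>\leb(U_2|\s)$ for all $\s$, so $N\in\HCM$ by Lemma~\ref{lem:high}(1).

Suppose that $(s,g)$ forces $\Phi^N$ to be a narrow trace $\seq{H_j}$. Choose a rational $\epsilon>0$ so small that $s$ lies above every $g'$ with $\|g'-g\|_2\le3\epsilon$. Let $g_0$ be a rational step function within $\epsilon$ of $g$, and let $\BB$ be the closed ball of radius $\epsilon$ about $g_0$, with the weak topology. The Haar coefficients of $h-g_0$ identify $\BB$ with an effectively closed subset of $[-\epsilon,\epsilon]^\w$, on which the maps $h\mapsto\int_{[\s]}h$ are uniformly computable.

Say that $h\in\BB$ \emph{accepts} $(j,\bar x)$ if there is no stem $s'\supseteq s$ lying above $h$ for which $\Phi^{s'}$ declares a nonempty initial segment of $\bar x$ to be outside $H_j$. This is an effectively closed condition on $h$. So the set of pairs accepted by no $h\in\BB$ is c.e. By the recursion theorem, there is a $j$ such that $J(j)$ is the first increasing sequence $\bar x$ of length $n_j$ found for which $(j,\bar x)$ is in this set, if there is one. But if $J(j)$ is defined, then $g$ accepts $(j,J(j))$. So there is no such sequence.

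Write $k=k_j$ and $n=n_j$. For each increasing $\bar x$ of length $n$, choose $h(\bar x)\in\BB$ accepting $(j,\bar x)$. Fix a nonprincipal ultrafilter $\UU$ on $\w$. For shorter increasing sequences, define by downward recursion
\[
h(\bar x)=\lim_{x\to\UU}h(\bar xx)\qquad\text{(weakly)}.
\]
Then $h(\bar x)$ still accepts $(j,\bar x)$. Let $e(\bar x)=\|h(\bar x)-g_0\|_2^2\le\epsilon^2$. By weak convergence, the two quantities
\begin{equation}\label{eq:two}
\|h(\bar xx)-h(\bar x)\|_2^2\qquad\text{and}\qquad e(\bar xx)-e(\bar x)
\end{equation}
have the same limit $d(\bar x)\ge0$ along $\UU$.

Choose $x_1<\dots<x_n$ and $y_1,\dots,y_n$ in turn. At step $i$, let $\bar x=x_1\dots x_{i-1}$ and $d_i=d(\bar x)$. Take for $x_i$ and $y_i$ two different values of $x$, larger than the entries of $\bar x$, for which both quantities in \eqref{eq:two} are within $\epsilon^2/n$ of $d_i$. Put $h_i=h(x_1\dots x_i)$ and $h_i'=h(x_1\dots x_{i-1}y_i)$.

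Telescoping gives $\sum_id_i\le2\epsilon^2$. So at most $4k^4$ of the $d_i$ exceed $\epsilon^2/2k^4$. As $n=5k^5$, there is an interval $I=(i_0,i_0+k]$ of steps containing none of these. For $i\in I$, both $h_i$ and $h_i'$ are within $\epsilon/k^2$ of $h_{i-1}$, and so $\|h_i'-h_{i_0}\|_2\le\epsilon/k$. Let $g'$ be the pointwise maximum of $g$ and the $h'_i$ for $i\in I$. Then
\[
0\le g'-g\le|g-g_0|+|g_0-h_{i_0}|+\sum_{i\in I}|h_i'-h_{i_0}|,
\]
so $\|g'-g\|_2\le3\epsilon$, and $(s,g')$ is a condition extending $(s,g)$. The stem of any further extension lies above each $h_i'$. Hence $(s,g')$ forces the $k$ pairwise incomparable sequences $x_1\dots x_{i-1}y_i$, for $i\in I$, into $H_j$. This is a contradiction.
\end{proof}

\section{Separating the continuous covering properties}\label{sec:once}

This section is devoted to Theorem~\ref{thm:once}. The three oracles are generic trees for three versions of one forcing notion. The main point, Lemma~\ref{lem:key}, is that when a generic tree $G$ enumerates a pruned subtree of some $P_c$, each path of $G$ is responsible for only finitely many paths of that subtree.

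We begin with the combinatorial ingredient; compare \cite[Section 2]{Liu}.

\begin{lem}\label{lem:ultra}
Let $\delta>0$, and let $\CC$ be the collection of clopen sets of measure at most $\delta$. There are $r\in\w$ and an ultrafilter $\UU$ on $\CC$ such that every member of $\UU$ contains $r$ sets, not necessarily distinct, whose union is $2^\w$.
\end{lem}

\begin{proof}
Take $k\ge4/\delta$ and $r=k+1$. Call a subfamily of $\CC$ \emph{poor} if it does not contain $r$ such sets. It is enough to show that $\CC$ is not a finite union of poor families, for then their complements generate a proper filter.

Suppose that $\CC=\CC_1\cup\dots\cup\CC_n$ with each $\CC_i$ poor. We may close each $\CC_i$ under clopen subsets. Let $\eta=\delta/2n$, and call $\CC_i$ \emph{full} if it contains every clopen set of measure at most $\eta$. For each family that is not full choose a clopen set witnessing this, and let $w$ be the union of the witnesses. If $x$ is clopen and $\leb(x)\le\delta/2$, then $x\cup w$ lies in some $\CC_i$, which has to be full. So $x$ lies in a full family.

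Colour the cylinders of length $m$ independently and uniformly with $k$ colours, obtaining a partition $X_1,\dots,X_k$ of $2^\w$. With probability at least $1/2$ we have $\leb(X_1)\le\delta/2$. So some full $\CC_i$ contains $X_1$ with probability at least $1/2n$. Let $f(X)$ be the least value of $\leb(X\setminus x)$, as $x$ ranges over the members of $\CC_i$ that are unions of cylinders of length $m$. Recolouring one cylinder changes $f(X_1)$ by at most $2^{-m}$. By the Efron--Stein inequality, the variance of $f(X_1)$ is at most $2^{-m}$. Since $f(X_1)=0$ with probability at least $1/2n$, its mean is at most $\sqrt{2n2^{-m}}$. The same holds for the other colours.

For large $m$, some colouring therefore has $\sum_lf(X_l)\le\eta$. Then $k$ members of $\CC_i$ cover all but a clopen set of measure at most $\eta$. This set is in $\CC_i$ as well, so $\CC_i$ is not poor.
\end{proof}

\subsection{The forcing notions}

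List, noneffectively, the $\Pi^0_1$ classes of positive measure. Choose a string $\s_e$ above which the $e$th class has relative measure at least $1-2^{-e-2}$. Let $C$ be the set of sequences $X$ such that, for all $e$, the concatenation of $\s_e$ with the $e$th column of $X$ is in the $e$th class. Then $C$ is closed and $\leb(C)\ge1/2$.

In this section a \emph{stem} is a nonempty set of strings of equal length, its \emph{leaves}. We identify it with the finite tree that it generates. A stem $v$ \emph{extends} a stem $u$ if $u$ is a level of this tree for $v$. A \emph{condition} is a triple $(u,T,\bar q)$ such that:
\begin{itemize}
\item $T$ is an everywhere positive tree with $[T]\subseteq C$, and $u$ is a level of $T$;
\item $\bar q=\seq{q_\s:\s\in u}$ consists of rationals with $0\le q_\s<\leb(T\cap[\s])$.
\end{itemize}
A leaf $\s$ is \emph{thick} if $q_\s>0$, and \emph{thin} otherwise. A condition $(v,S,\bar r)$ \emph{extends} $(u,T,\bar q)$ if:
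\begin{itemize}
\item $v$ extends $u$, and $S\subseteq T$;
\item $\sum\{r_\tau:\tau\in v,\ \tau\succeq\s\}\ge q_\s$ for each $\s\in u$;
\item each leaf of $v$ that extends a thin leaf of $u$ is thin.
\end{itemize}
This partial order is $\PP_2$. The suborder of conditions without thin leaves is $\PP_1$. The order $\PP_3$ is like $\PP_2$, with the further rule that each thin leaf of $u$ has exactly one extension in $v$. A stem is \emph{legal} for $(u,T,\bar q)$ if it extends $u$ and, in the case of $\PP_3$, obeys this rule. Until further notice we treat the three orders together.

\begin{obs}\label{obs}
Let $v$ be legal for $p=(u,T,\bar q)$, and let $A\subseteq[T]\cap[v]$ be closed. Suppose that $\leb(A\cap[\tau])>0$ for all $\tau\in v$, and that $\leb(A\cap[\s])>q_\s$ for all $\s\in u$. Then $p$ has an extension of the form $(v,\supp A,\bar r)$. Above thick leaves, take $r_\tau$ slightly less than $\leb(A\cap[\tau])$; above thin leaves, take $r_\tau=0$.
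\end{obs}

Take a sufficiently generic filter that contains a condition with a thick leaf, and let $G$ be the tree generated by its stems. Then $G$ is pruned. For each $(u,T,\bar q)$ in the filter we have $G\subseteq T$ and $\leb(G\cap[\s])\ge q_\s$ for $\s\in u$.

Project $[G]$ to the $e$th column and put $\s_e$ in front. Since $G$ is pruned, the result is the set of paths of a $G$-computable pruned tree. It has positive measure and is contained in the $e$th class. So $G$ has the continuous covering property. For $\PP_1$, the tree $G$ is everywhere positive, and hence so are its projections. For $\PP_2$, the projections are perfect: above any leaf of a condition, $T$ has two paths that differ in column $e$, and we can extend the stem to a level of $T$ that shows this. Thus in each case $G$ has the covering property required by Theorem~\ref{thm:once}.

\subsection{The main lemma}

Let $\Gamma$ be an operator enumerating strings from an oracle. We write $\Gamma^v$ for the finite set enumerated using the stem $v$, and assume that it is closed under initial segments.

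\begin{lem}\label{lem:key}
Suppose that $p$ forces $\Gamma^G$ to be a pruned tree with $[\Gamma^G]\subseteq P_c$. Then there are an extension $p^*=(u,T^*,\bar q^*)$ of $p$, a finite Borel measure $\rho$ on $2^\w$, and trees $R_z$ for $z\in2^{<\w}$, such that:
\begin{itemize}
\item[(a)] $R_z\subseteq R_{z'}$ whenever $z\preceq z'$;
\item[(b)] $\leb(T^*\setminus R_z)\le\rho([z])$;
\item[(c)] for each $y\in[T^*]$, the tree $F(y)=\{z:y\notin[R_z]\}$ has finitely many paths;
\item[(d)] $p^*$ forces that $\Gamma^G\subseteq\bigcup_{y\in[G]}F(y)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: making room.}
Write $p=(u_0,T_0,\bar q)$. Choose a rational $\epsilon\in(0,1/9)$ with $q_\s<(1-9\epsilon)\leb(T_0\cap[\s])$ for all $\s\in u_0$. By the Lebesgue density theorem there is a large $n$ such that, for each $\s\in u_0$, the extensions $\tau$ of $\s$ of length $n$ with $\leb(T_0|\tau)>1-\epsilon$ have total measure greater than $q_\s/(1-9\epsilon)$. Form $u$ by taking all these extensions of each thick leaf, and one of them for each thin leaf. Declare them thick or thin accordingly, and let $T=\supp([T_0]\cap[u])$.

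For $1\le s\le9$, let $p_s=(u,T,\bar q^s)$, where $q^s_\tau=(1-s\epsilon)2^{-n}$ for thick $\tau$ and $q_\tau^s=0$ for thin $\tau$. Each $p_s$ extends $p$. An \emph{$s$-stem} is a stem $v$, legal for these conditions, with $\leb([v]|\tau)\ge1-s\epsilon$ for all thick $\tau\in u$. The stem of any extension of $p_s$ is an $s$-stem. Conversely, Observation~\ref{obs} gives:
\begin{itemize}
\item[($*$)] Let $S\subseteq T$ be everywhere positive, with $\leb(S|\tau)>1-s'\epsilon$ for all $\tau\in u$. If $v\subseteq S$ is an $s$-stem and $s+s'\le9$, then $p_{s+s'}$ has an extension with stem $v$ whose tree is contained in $S$.
\end{itemize}

\medskip\noindent\emph{Step 2: small sets can be avoided.}
In this step and the next, trees may have dead ends. All trees together form a compact space. A tree $R$ is \emph{large} if $\leb(R|\tau)\ge1-\epsilon$ for all $\tau\in u$. It \emph{avoids} a clopen set $V$ if there are no $8$-stem $v\subseteq R$ and $z\in\Gamma^v$ with $[z]\subseteq V$. Avoidance passes to subtrees of $R$ and to subsets of $V$. The large trees that avoid $V$ form a $\Pi^0_1$ class, uniformly in $V$.

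By ($*$) and the assumption on $p$, the large tree $T$ avoids every clopen subset of $U_c$. It follows that for some $\delta>0$, each clopen set of measure at most $\delta$ is avoided by some large tree. Otherwise we could effectively find clopen sets $V_k$ of measure at most $2^{-k}$ that no large tree avoids. They would form a Martin-L\"of test, so one of them would be contained in $U_c$. Take $\CC$, $r$ and $\UU$ from Lemma~\ref{lem:ultra} for this $\delta$.

\medskip\noindent\emph{Step 3: the total cost at each level is bounded.}
We claim that for every $\ell$ there are a large tree $B_\ell$, and trees $A^\ell_z$ for $|z|=\ell$, such that $[z]$ is a finite union of clopen sets each avoided by $A^\ell_z$, and
\begin{equation}\label{eq:cost}
\sum_{|z|=\ell}\leb(B_\ell\setminus A^\ell_z)\le2r.
\end{equation}

Let $z_1,\dots,z_m$ be the strings of length $\ell$. For $x\in\CC$, write $z_ix$ for the copy of $x$ inside $[z_i]$. If $x_1,\dots,x_m\in\CC$, then $\bigcup_iz_ix_i$ has measure at most $\delta$; choose a large tree $R(x_1,\dots,x_m)$ that avoids it. By downward recursion let
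\[
R(x_1,\dots,x_{i-1})=\lim_{x\to\UU}R(x_1,\dots,x_{i-1},x).
\]
The relevant classes are closed, so $R(x_1,\dots,x_i)$ is large and avoids $z_ix_i$.

Fix a small $\gamma>0$. We choose $x_1,\dots,x_m$ in turn, writing $R_i=R(x_1,\dots,x_i)$. At step $i$, abbreviate $R(x_1,\dots,x_{i-1},x)$ by $R^x$. Any given level of $R^x$ equals that of $R_{i-1}$ for $\UU$-almost all $x$. Therefore $\lim_\UU\leb(R^x\setminus R_{i-1})=0$. Let $d_i=\lim_\UU\leb(R_{i-1}\setminus R^x)$. By the choice of $\UU$, there are $r$ sets $x$ that cover $2^\w$ and satisfy
\[
\leb(R^x\setminus R_{i-1})<\gamma,\qquad|\leb(R_{i-1}\setminus R^x)-d_i|<\gamma.
\]
Let $A^\ell_{z_i}$ be the intersection of the corresponding trees $R^x$, and let $x_i$ be any one of the $r$ sets. Finally, put $B_\ell=R_m$.

We have $\leb(R_{i-1})-\leb(R_i)>d_i-2\gamma$, so $\sum_id_i\le1+2m\gamma$. Also $\leb(B_\ell\setminus R_{i-1})\le m\gamma$, so $\leb(B_\ell\setminus A^\ell_{z_i})\le m\gamma+r(d_i+\gamma)$. If $\gamma$ is small enough, \eqref{eq:cost} follows.

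\medskip\noindent\emph{Step 4: excluding a node.}
Let $\rho_\ell$ be a measure with $\rho_\ell([z])=\epsilon^{-1}2^n\leb(B_\ell\setminus A^\ell_z)$ for $|z|=\ell$. By \eqref{eq:cost}, the total masses are bounded independently of $\ell$. For $|z|<\ell$, let $A^\ell_z$ be the intersection of the $A^\ell_{z'}$ over the extensions $z'$ of $z$ of length $\ell$. For $|z|\le\ell$, put
\[
S^\ell_z=\begin{cases}\supp([T]\cap[A^\ell_z])&\text{if }\rho_\ell([z])\le1,\\ \emptyset&\text{otherwise.}\end{cases}
\]
These trees increase as $z$ is extended, and in either case
\begin{equation}\label{eq:S}
\leb((T\cap B_\ell)\setminus S^\ell_z)\le\rho_\ell([z]).
\end{equation}
We claim that
\begin{equation}\label{eq:excl}
\text{no $5$-stem $v\subseteq S^\ell_z$ has $z\in\Gamma^v$.}
\end{equation}
Suppose that $v$ is one. Then $\rho_\ell([z])\le1$, so $\leb(B_\ell\setminus A^\ell_z)\le\epsilon2^{-n}$, and $\leb(S^\ell_z|\tau)>1-3\epsilon$ for all $\tau\in u$. By ($*$), $p_8$ has an extension with stem $v$ whose tree is contained in $S^\ell_z$. Now $[z]$ is a finite union of clopen sets avoided by $A^\ell_z$, and $\Gamma^G$ is forced to have no dead ends. So the stem $v'$ of some further extension enumerates a string $z'\succeq z$ such that $[z']$ lies inside one of these clopen sets. But $v'$ is an $8$-stem contained in $A^\ell_z$, a contradiction.

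\medskip\noindent\emph{Step 5: passing to the limit.}
Choose a sequence of levels $\ell\to\infty$ along which each $S^\ell_z$ converges to a tree $R_z$, the measures $2\rho_\ell$ converge weakly to a measure $\rho$, and the indicator functions of $[T]\cap[B_\ell]$ converge weakly in $L^2$ to a function $g$. Then (a) holds, and \eqref{eq:excl} holds with $R_z$ in place of $S^\ell_z$.

A clopen set disjoint from $[R_z]$ is disjoint from $[S^\ell_z]$ for almost all $\ell$ in our sequence. By \eqref{eq:S}, the integral of $g$ over such a set is at most $\rho([z])/2$. The same bound follows for the whole complement of $[R_z]$. So the set $Y=\{y\in[T]:g(y)\ge1/2\}$ satisfies $\leb(Y\setminus[R_z])\le\rho([z])$. Summing over the strings of any length $\ell$,
\begin{equation}\label{eq:width}
\int_Y|F(y)\cap2^\ell|\,d\leb(y)\le\rho(2^\w).
\end{equation}
By Fatou's lemma, $\liminf_\ell|F(y)\cap2^\ell|$ is finite for almost every $y\in Y$. For such $y$, the tree $F(y)$ has finitely many paths.

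The function $g$ takes values in $[0,1]$, vanishes almost everywhere off $[T]$, and has mean at least $1-2\epsilon$ on $[\tau]$ for each $\tau\in u$. Hence $\leb(Y|\tau)\ge1-4\epsilon$. Choose a closed subset of $Y$ on which every $F(y)$ has finitely many paths, and whose relative measure in each $[\tau]$ exceeds $1-5\epsilon$. Let $T^*$ be its support, and let $p^*=(u,T^*,\bar q^5)$. Then (b) and (c) hold. For (d), suppose that $z$ is in no $F(y)$ with $y\in[G]$. As $G$ is pruned, $G\subseteq R_z$. The stems of extensions of $p^*$ are $5$-stems, so $z\notin\Gamma^G$.
\end{proof}

We record one more consequence of (b), obtained by averaging as in \eqref{eq:width}.

\begin{obs}\label{obs:thin}
Let $Y\subseteq[T^*]$ be closed and of positive measure, and let $\ell\in\w$. Then $Y$ has a closed subset of positive measure on which $F(y)\cap2^\ell$ is a constant set, of size at most $\rho(2^\w)/\leb(Y)$.
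\end{obs}

\subsection{The three separations}

\begin{proof}[Proof of Theorem~\ref{thm:once}]
We show that the generic for $\PP_i$ witnesses part $(i)$. Suppose that it does not. Then $G$ computes a perfect tree of randoms. For $i=2$ this tree is everywhere positive. For $i=1$, by Lemma~\ref{lem:high}(2), $G$ also computes positive lower bounds for the measure above its nodes. By the Baire category theorem, the paths through some node of the tree all lie in a single $P_c$. Keeping only the nodes comparable with that one preserves the properties just listed.

So some condition $p$ forces that $\Gamma^G$ is a perfect tree with $[\Gamma^G]\subseteq P_c$. For $i=2$, it also forces that $\Gamma^G$ is everywhere positive. For $i=1$, it also forces that $\Phi^G(a)$ is a positive rational lower bound for $\leb(\Gamma^G\cap[a])$ whenever $a\in\Gamma^G$. Apply Lemma~\ref{lem:key}.

Choose a rational $\eta>0$ so small that adding $\eta$ to each positive $q^*_\s$ still gives a condition. A perfect tree contains an infinite antichain, and hence a node $a$ with $\rho([a])<\eta$. So this stronger condition has an extension $(v,S,\bar r)$ with such an $a$ in $\Gamma^v$. For $i=1$, we also arrange that $\Phi^v(a)$ converges, say to $\kappa>0$. By (b),
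\begin{equation}\label{eq:slack}
\leb(S\cap R_a\cap[\s])>q^*_\s\qquad\text{for each thick }\s\in u.
\end{equation}
By (a), if $y\in[R_a]$ then $F(y)$ contains no extension of $a$. We now discard $\bar r$ and build a different extension of $p^*$ with the same stem $v$.

\medskip\noindent\emph{The case $i=1$.}
Let $k=\sum_{\tau\in v}\rho(2^\w)/\leb(S\cap[\tau])$, and take $\ell\ge|a|$ with $k2^{-\ell}<\kappa$. For $\tau\in v$, let $Y_\tau\subseteq[S]\cap[\tau]$ be given by Observation~\ref{obs:thin} for this $\ell$. Put
\[
A=([S]\cap[R_a])\cup\bigcup_{\tau\in v}Y_\tau.
\]
By \eqref{eq:slack} and Observation~\ref{obs}, $p^*$ has an extension with stem $v$ and tree $\supp A$. By (d), it forces that $a$ has at most $k$ extensions of length $\ell$ in $\Gamma^G$. So it forces $\leb(\Gamma^G\cap[a])<\kappa=\Phi^G(a)$, a contradiction.

\medskip
For the other two cases, let $v_1$ be the set of $\tau\in v$ that extend a thick leaf of $u$ and have $\leb(S\cap R_a\cap[\tau])>0$. Above the leaves in $v_1$, replace $[S]$ by $[S]\cap[R_a]$; above the other leaves, leave it unchanged; then take the support. By \eqref{eq:slack}, the result is the tree of an extension $p'$ of $p^*$ whose stem is $v$ and whose thick leaves are exactly those in $v_1$. This condition forces that $a\in\Gamma^G$, and that every path of $G$ through a leaf in $v_1$ lies in $[R_a]$.

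\medskip\noindent\emph{The case $i=2$.}
Let $(w,S',\bar r')$ extend $p'$, and let $\kappa>0$ be arbitrary. Let $k$ be the sum of $\rho(2^\w)/\leb(S'\cap[\tau])$ over the thin leaves $\tau\in w$, and take $\ell\ge|a|$ with $k2^{-\ell}<\kappa$. Shrink $S'$ above each thin leaf according to Observation~\ref{obs:thin}. No measure was promised there, so we obtain an extension with the same $w$ and $\bar r'$. The thick leaves of $w$ extend members of $v_1$. Hence, by (d), this extension forces $\leb(\Gamma^G\cap[a])\le k2^{-\ell}<\kappa$. By density, $p'$ forces $\leb(\Gamma^G\cap[a])=0$, a contradiction.

\medskip\noindent\emph{The case $i=3$.}
Below $p'$, the tree $G$ has exactly one path through each leaf in $v\setminus v_1$. By (d), the part of $\Gamma^G$ above $a$ is contained in the union of the finitely many trees $F(y)$ belonging to these paths. By (c), $\Gamma^G$ has only finitely many paths through $a$, and so it is not perfect. This contradiction completes the proof.
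\end{proof}

\section{The covering principles in reverse mathematics}

We use the standard background from Simpson~\cite{Sim}. In $\RCA$, a binary tree has \emph{positive measure} if there is a rational $\epsilon>0$ such that each of its levels contains more than an $\epsilon$ fraction of the strings of that length. The principles $\pr{WSWWKL}$, $\pr P^+$ and $\pr{SWWKL}$ state that every such tree has, respectively, a pruned subtree of positive measure, a perfect subtree of positive measure, and an everywhere positive subtree. A finite set $F$ of pairs has weight $\wt(F)=\sum_{(n,x)\in F}2^{-n}$. We add two principles.

\begin{itemize}
\item[$\pr{DCP}$:] If $\seq{F_s}$ is an increasing sequence of finite sets of pairs whose weights are bounded, then some set $B$ contains every $F_s$, and the weights of the finite subsets of $B$ are bounded.
\item[$\pr{CM}$:] Every tree of positive measure has a covering martingale.
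\end{itemize}

We prove Theorem~\ref{thm:RM}, with $\pr{CM}$ as a fifth equivalent, by establishing the cycle
\[
\pr{CM}\Rightarrow\pr{SWWKL}\Rightarrow\pr P^+\Rightarrow\pr{WSWWKL}\Rightarrow\pr{DCP}\Rightarrow\pr{CM}.
\]
For the first implication, use the tree $S_N$: the inequality \eqref{eq:ville} holds at each finite level, by counting. The next two are immediate. The fourth is a formal version of \cite[Proposition 5.1]{GMN}.

\begin{prop}
$\RCA+\pr{WSWWKL}\vdash\pr{DCP}$.
\end{prop}

\begin{proof}
Suppose that $\wt(F_s)\le2^{d-1}$ for all $s$, where $d\ge1$. Assign to the pairs $(n,x)$ disjoint blocks of coordinates, the block of $(n,x)$ having size $n+d$. A string \emph{hits} a pair if it is defined and equal to $0$ on the whole block. The strings $\s$ that hit no pair in $F_{|\s|}$ form a tree $T$, each level of which has density at least $1/2$. Let $S\subseteq T$ be pruned, with all levels of density greater than $\epsilon$.

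Let $B$ be the set of pairs hit by no string in $S$. It exists, because for each pair only one level of $S$ need be inspected. As $S$ is pruned, $B$ contains every $F_s$. For finite $F\subseteq B$, independence of the blocks gives
\[
\epsilon<\prod_{(n,x)\in F}(1-2^{-n-d})\le\frac1{1+2^{-d}\wt(F)}.
\]
So $\wt(F)<2^d/\epsilon$.
\end{proof}

\begin{prop}
$\RCA+\pr{DCP}\vdash\pr{CM}$.
\end{prop}

\begin{proof}
We check that Sections~\ref{sec:labels} and~\ref{sec:twice} can be carried out in this theory, with the given tree $T$ as a parameter. Three steps involve infinite objects in a nontrivial way.

The first is Lemma~\ref{lem:trace}, which now asserts that $Q'$ and $w$ exist for every quiz. If $\pr{ACA}_0$ holds, take a path through $Q$. If not, there is an injection $f$ whose range does not exist \cite[Lemma III.1.3]{Sim}. Run the proof with ``$f(s)=k$'' in place of ``$k$ enters $X'$ at stage $s$'', obtaining $\bar B$ from $\pr{DCP}$. If every $Q^k$ were finite, the function sending $k$ to the first empty level of $Q^k$ would exist by $\Delta^0_1$ comprehension, and then so would the range of $f$. Hence some $Q^k$ is infinite.

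The second is the choice, in Lemma~\ref{lem:labels}, of a node of height $j_0$ with infinitely many extensions. This needs only $\Sigma^0_1$ bounding.

The third is the reduction to measure $31/32$. Suppose that all levels of $T$ have density greater than $\epsilon$. By $\Sigma^0_1$ induction, take the least $i$ such that some level, say level $n$, has density at most $i\epsilon/32$. After level $n$ the density drops by less than $\epsilon/32$ in total. If the relative density of $T$ above each of its nodes of length $n$ eventually fell below $31/32$, then by $\Sigma^0_1$ bounding this would happen at a common level, and the drop would exceed $\epsilon/32$. So one of these nodes serves as $\s_0$.

Everything else is finite combinatorics. The parameters, a candidate of each height, and the values of $N$ are given by primitive recursion from $T$ and $Q^*$. The maximal inequality is applied only on finite probability spaces, and \eqref{eq:stake} is used only for finite partial sums. The verification for a string $\s\notin T$ mentions only the nodes of $Q^*$ of height at most $|\s|$, and never a path through $Q^*$. In particular, the choice of $\alpha$ and the induction in Lemma~\ref{lem:track} involve only bounded quantifiers.
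\end{proof}

This completes the proof of Theorem~\ref{thm:RM}. By \cite[Section 6]{GMN}, the common strength of the five principles lies strictly between $\pr{WWKL}$ and $\pr{WKL}$. We finish with one respect in which they differ from both. Every PA degree bounds an $\w$-model of $\pr{WKL}$, and every Martin-L\"of random degree bounds an $\w$-model of $\pr{WWKL}$.

\begin{cor}
There is an oracle in $\HCM$, and so with the strong continuous covering property, that bounds no $\w$-model of $\RCA+\pr{DCP}$, or equivalently of $\RCA+\pr{SWWKL}$.
\end{cor}

\begin{proof}
Such a model contains a $K$-compression function $F$ and a $K^F$-compression function, by the relativized form of \cite[Proposition 4.1 and Remark 4.2]{GMN}. So any oracle that bounds it has the double covering property. Now use the second half of Theorem~\ref{thm:twice}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BW}
G.~Barmpalias and W.~Wang.
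Pathwise-randomness and models of second-order arithmetic.
\emph{Inform. and Comput.}, 299:105181, 2024. arXiv:2104.12066.

\bibitem{BM}
L.~Bienvenu and J.~S. Miller.
Randomness and lowness notions via open covers.
\emph{Ann. Pure Appl. Logic}, 163:506--518, 2012.

\bibitem{CLWY}
C.~T. Chong, W.~Li, W.~Wang, and Y.~Yang.
On the computability of perfect subsets of sets with positive measure.
\emph{Proc. Amer. Math. Soc.}, 147:4021--4028, 2019.

\bibitem{FSY}
J.~N.~Y. Franklin, F.~Stephan, and L.~Yu.
Relativizations of randomness and genericity notions.
\emph{Bull. Lond. Math. Soc.}, 43:721--733, 2011.

\bibitem{GMN}
N.~Greenberg, J.~S. Miller, and A.~Nies.
Highness properties close to PA-completeness.
arXiv:1912.03016, 2019. Results are cited by their numbers in this version.

\bibitem{Liu}
L.~Liu.
A computable analysis of majorizing martingales.
\emph{Bull. Lond. Math. Soc.}, 53, 2021. Sections are cited from the preprint version, arXiv:2001.09709.

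\bibitem{Sim}
S.~G. Simpson.
\emph{Subsystems of Second Order Arithmetic}.
Second edition, Cambridge University Press, 2009.

\bibitem{Sz}
W.~Szlenk.
The non-existence of a separable reflexive Banach space universal for all separable reflexive Banach spaces.
\emph{Studia Math.}, 30:53--61, 1968.

\end{thebibliography}

\end{document}
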